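\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Malykh--Nutku--Sheftel theorem on\\
hyper-K\"ahler metrics without Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malykh, Nutku and Sheftel attached a hyper-K\"ahler metric to each solution of a
linear system with constant coefficients, and stated that sums of exponential
solutions give metrics without Killing fields. We derive the hyper-K\"ahler
property from a single identity, $d\theta=dQ\wedge\theta$, which has a one-line
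proof. We then exclude Killing fields by counting the zeros of a quadratic and
a quartic. The original statement has exceptions, and we prove its sharp form:
a finite sum gives a metric without Killing fields exactly when it has at least
three distinct modes. We also determine the Killing fields for every solution
of the linear system, including infinite series and integrals.
\end{abstract}

\section{The theorem}

Let $p,z$ be complex coordinates and $\nu$ a real constant. Let $v$ be a smooth
real solution of
\begin{equation}\label{vsys}
\begin{aligned}
v_{p\bar p}+v&=0, & v_{pp}+v&=i(v_z-\nu v_p),\\
v_{p\bar z}+\nu v&=i(v_p-v_{\bar p}),\qquad &
v_{z\bar z}+\nu^2v&=i\,[v_z-v_{\bar z}+\nu(v_p-v_{\bar p})].
\end{aligned}
\end{equation}
Put
\[
a=v^2+v_p^2-iv(v_z-\nu v_p),\qquad
b=v_{\bar p}v_z+\nu v^2-iv(v_p-v_{\bar p}),\qquad c=v^2+|v_p|^2,
\]
and $\Theta=c\,dp+b\,dz$. The metric of Malykh, Nutku and Sheftel \cite{MNS} is
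\begin{equation}\label{g}
g=\frac{a\Theta^2+\bar a\bar\Theta^2+c^{-1}(c^2+|a|^2)|\Theta|^2}{v^2(c^2-|a|^2)}
+\frac{c^2-|a|^2}{v^2c}\,|dz|^2 .
\end{equation}
It is defined on the set $M$ where $v\,(c^2-|a|^2)\ne0$.

Substitute $q=p+\nu z$, $t=-iz$ and $v=e^{t+\bar t}w$, so that $\pa_p=\pa_q$ and
$\pa_z=\nu\pa_q-i\pa_t$. The first line of \eqref{vsys} becomes
\begin{equation}\label{wsys}
w_{q\bar q}=-w,\qquad w_t=w_{qq},\qquad w_{\bar t}=w_{\bar q\bar q}.
\end{equation}
The second line becomes $w_{q\bar t}=-w_{\bar q}$ and $w_{t\bar t}=w$, both of
which follow from \eqref{wsys}. Thus $w_{q\bar q}+w_{t\bar t}=0$, so $w$ is real
analytic. For $\la\in\C^*$, the system \eqref{wsys} has the complex solution
\[
e_\la=e^{E},\qquad E=\la^2t+\la q-\la^{-1}\bar q+\la^{-2}\bar t,
\qquad\text{with}\quad \overline{e_\la}=e_{-1/\bar\la}.
\]
A \emph{mode} is a function $\Re(\mu e_\la)$ with $\mu\in\C^*$. Modes are
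\emph{distinct} if their pairs $\{\la,-1/\bar\la\}$ are different. In this
notation the explicit solutions of \cite[\S7]{MNS} are the sums
\begin{equation}\label{mnssum}
w=\sum_j\Re\bigl(F_j\,e_{\alpha_j(1+s_j)}+G_j\,e_{\alpha_j(1-s_j)}\bigr),
\qquad s_j=\sqrt{1-|\alpha_j|^{-2}},\quad|\alpha_j|\ge1,
\end{equation}
and the corresponding integrals. A general term of \eqref{mnssum} consists of
two modes.

\begin{theorem}
Let $w\not\equiv0$ be a real solution of \eqref{wsys} on a connected open set.
\begin{enumerate}
\item[(a)] On $M$ the metric $\pm g$ is positive definite and hyper-K\"ahler,
where $\pm$ is the sign of $c^2-|a|^2$. In particular it is Ricci-flat, with
anti-self-dual curvature.
\item[(b)] If $w$ is a single mode, $M$ is empty. Otherwise $M$ is open and dense.
\item[(c)] Let $w$ be a finite sum of $n$ distinct modes. If $n\ge3$, then $g$
has no nonzero Killing field on any open subset of $M$. If $n=2$, it has a
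nonzero Killing field.
\item[(d)] For arbitrary $w$, the Killing fields on a connected open subset of
$M$ are exactly those fields
\begin{equation}\label{K}
K=(i\epsilon q+q_0)\pa_q+(2i\epsilon t+t_0)\pa_t+\text{\rm c.c.},
\qquad \epsilon\in\R,\quad q_0,t_0\in\C,
\end{equation}
that satisfy $Kw=\chi w$ for some real constant $\chi$.
\end{enumerate}
\end{theorem}

For example, $w=\sum_{\la^6=1}e_\la$ has three modes and $a=0$ at the origin.
Near the origin $g$ is therefore a positive definite hyper-K\"ahler metric
without Killing fields.

\paragraph{Previous results.}
Parts (a) and (b) are due to Malykh, Nutku and Sheftel \cite{MNS}, who announced
the case $\nu=0$ in \cite{MNS0}. They reach \eqref{g} through an extended Lax
pair for the complex Monge--Amp\`ere equation, partner symmetries, a Legendre
transformation, and the integration of third-order compatibility conditions.
They obtain (b) by integrating a further overdetermined system.

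They also state that every sum \eqref{mnssum} with at least two terms gives a
metric without Killing fields, on the ground that $v$ depends on all four
coordinates. That argument does not exclude general Killing fields, and the
statement, read literally, is false. With $\nu=0$, the two terms $\alpha_1=1$
and $\alpha_2=i$ give
\[
v=e^{4\Im z}\cos(2\Im p)+\cos(2\Re p),
\]
and translation of $\Re z$ is an isometry. Part (c) proves their statement for
every finite sum for which it is true. Part (d) gives the exact criterion for
series and integrals. The later paper \cite{MNS2} analyses Killing's equation
for different metrics, which come from the hyperbolic Monge--Amp\`ere and second
heavenly equations; see also \cite{St}. I know of no earlier proof of (c) or (d).

\paragraph{What is new.}
Section 2 replaces the whole derivation of (a) by one identity and some linear
algebra. Section 3 reads (b) off a $3\times3$ determinant. Section 4 proves (c)
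without computing any curvature or solving Killing's equation. These sections
are elementary, and they are all that is needed for finite sums. Section 5
proves (d). It uses one substantial classical result, the regularity of the
Gauss--Manin connection.

Several of the tools are familiar. Encoding a hyper-K\"ahler metric in a family
of closed decomposable $2$-forms goes back to \cite{Pl,HKLR}. Writing a linear
equation as the closedness of a $1$-form with a spectral parameter is the
starting point of Fokas's method \cite{Fo}. The function $Q$ below is an
$\mathcal O(4)$ multiplet, as in the generalized Legendre transform
\cite{LR,DM}. Lemma \ref{dep} is a dimension count in the style of
Siegel \cite{Si}.

\section{The metric is hyper-K\"ahler}

Write $(y_2,y_1,y_{-1},y_{-2})=(t,q,-\bar q,\bar t)$ and $\pa_j=\pa/\pa y_j$, so
that $E=\sum\la^jy_j$. On complex solutions of \eqref{wsys} the operator
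$D=\pa_q$ has inverse $-\pa_{\bar q}$, and $\pa_j=D^j$. Changing the sign of $w$
does not change $g$, so we may assume locally that $w>0$. Put
\[
x=-\log w,\qquad Q=E+x,\qquad
\eta_j=-\frac{D^j-\la^j}{D-\la}\,Dw,\qquad
\theta=\frac1w\sum_j\eta_j\,dy_j .
\]
The quotient in $\eta_j$ is a Laurent polynomial in $D$ and $\la$. Throughout,
the exterior derivative $d$ treats $\la$ as a constant. The expression
\[
(\pa_i-\la^i)\eta_j=-\frac{(D^i-\la^i)(D^j-\la^j)}{D-\la}\,Dw
\]
is symmetric in $i$ and $j$. Hence $d(w\theta)=dE\wedge w\theta$, that is,
\begin{equation}\label{key}
\boxed{\ \omega:=d\theta=dQ\wedge\theta.\ }
\end{equation}
In particular $d\omega=0$ and $\omega\wedge\omega=0$.

It remains to identify the coefficients of $\omega$ with the K\"ahler forms of
$g$. Write $\pa f=f_q\,dq+f_t\,dt$. The definition of $\theta$ reads
\begin{equation}\label{theta}
\theta=\la x_q\,dt+\pa x+\la^{-1}(x_{\bar q}\,d\bar t-d\bar q)+\la^{-2}d\bar t ,
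\end{equation}
so $\omega=\la\,dx_q\wedge dt+d\pa x+\la^{-1}dx_{\bar q}\wedge d\bar t$. Set
\[
A=x_{qq},\quad C=x_{q\bar q}=1+|x_q|^2,\quad \Delta=C^2-|A|^2,\quad
\sigma=\pa x_{\bar q},\quad \ell=\bar\sigma+\frac AC\,\sigma .
\]
By \eqref{vsys}, $(a,b,c)=v^2(x_{pp},x_{\bar pz},x_{p\bar p})$ in the
coordinates $p,z$. Thus $a=v^2A$, $c=v^2C$ and $\Theta=v^2\sigma$, and
\eqref{g} becomes
\begin{equation}\label{g2}
g=\frac C\Delta|\ell|^2+\frac\Delta C|dt|^2 .
\end{equation}
Modulo $dt$ we have $\sigma\equiv C\,dq$, and so
$dx_q\equiv\bar\sigma+A\,dq\equiv\ell$. Modulo $dt\wedge d\bar t$ we have
$d\pa x\equiv-\sigma\wedge\bar\sigma/C=(C/\Delta)\,\ell\wedge\bar\ell$.
Therefore
\begin{equation}\label{omega}
\omega=\la\,\ell\wedge dt
+\Bigl(\frac C\Delta\,\ell\wedge\bar\ell+\tau\,dt\wedge d\bar t\Bigr)
+\la^{-1}\bar\ell\wedge d\bar t
\end{equation}
for some function $\tau$. On $M$ the forms $\ell,\bar\ell,dt,d\bar t$ are a
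coframe, and $\omega\wedge\omega=0$ forces $\tau=\Delta/C$. With
$\phi_1=|C/\Delta|^{1/2}\ell$ and $\phi_2=\pm|\Delta/C|^{1/2}dt$, we obtain
\[
\pm g=|\phi_1|^2+|\phi_2|^2,\qquad
\pm\omega=\la\,\phi_1\wedge\phi_2+(\phi_1\wedge\bar\phi_1+\phi_2\wedge\bar\phi_2)
+\la^{-1}\bar\phi_1\wedge\bar\phi_2 .
\]
Since $d\omega=0$, the three standard self-dual $2$-forms of this coframe are
closed. An almost hyper-Hermitian structure whose three $2$-forms are closed is
hyper-K\"ahler \cite[Lemma 6.8]{Hi}. This proves (a).\qed

\paragraph{The evident symmetries.}
Suppose that a field \eqref{K} satisfies $Kw=\chi w$. Its flow adds a constant
to $x$ and multiplies $dq,dt$ by constant phases $e^{i\varphi},e^{2i\varphi}$.
It therefore preserves $C$ and $\Delta$, and multiplies $\ell$ by
$e^{-i\varphi}$. By \eqref{g2}, $K$ is a Killing field. Note also that
\begin{equation}\label{beta}
(K-\chi)e_\la=(i\epsilon\la\pa_\la+\beta)e_\la,\qquad
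\beta=t_0\la^2+q_0\la-\chi-\bar q_0\la^{-1}+\bar t_0\la^{-2}.
\end{equation}
If $w=\Re(\mu_1e_{\la_1}+\mu_2e_{\la_2})$, take $\epsilon=0$. The conditions
$\beta(\la_1)=\beta(\la_2)=0$ are four real linear equations in the five real
unknowns $(t_0,q_0,\chi)$. A nonzero solution gives $K\ne0$ with $Kw=\chi w$.
This proves the case $n=2$ of (c).

\section{Degenerate solutions}

Part (b) follows from analyticity and the next lemma.

\begin{lemma}\label{deg}
The following are equivalent: {\rm(i)} $\Delta\equiv0$; {\rm(ii)} $w$ is
annihilated by a nonzero polynomial in $D$ of degree at most $3$ with constant
coefficients; {\rm(iii)} $w$ is a single mode.
\end{lemma}

\begin{proof}
Work on a ball where $w\neq0$, and put $w_n=D^nw$. Then
\[
w_0^2-w_1w_{-1}=w^2C,\qquad w_{-1}^2-w_0w_{-2}=w^2\bar A,\qquad
\det(w_{i+j})_{i,j=-1,0,1}=-w^3\Delta .
\]
For a single mode this matrix has rank at most $2$, so (iii) implies (i).

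Assume (i). Then $|A|=C>0$, so both displayed minors are nonzero. Hence there
are functions $f_0,f_1$ with
\[
w_{n+1}=f_0w_n+f_1w_{n-1}\qquad(n=-1,0,1).
\]
Apply $\pa_q$ to the equations $n=-1,0$, and $\pa_{\bar q}$ to the equations
$n=0,1$. Since the two minors are nonzero, $f_0$ and $f_1$ are independent of
$q$ and $\bar q$. The recurrence therefore holds for all $n$. Applying $\pa_t$
and $\pa_{\bar t}$ now shows that $f_0,f_1$ are constant. This gives (ii).

Assume (ii). Since $w$ is real and $\overline{Df}=-D^{-1}\bar f$, the map
$\la\mapsto-1/\bar\la$ permutes the roots of the minimal polynomial of $D$ on
$w$, preserving multiplicities. This involution has no fixed point, so there are
exactly two roots, both simple. A solution of \eqref{wsys} with $Df=\la f$ is a
multiple of $e_\la$. This gives (iii).
\end{proof}

\section{Killing fields of finite sums}

Fix a ball in $M$ on which $w>0$. Let $\cF$ be the field of fractions of the
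ring of complex-valued real-analytic functions on the ball. The ring of
\emph{twistor functions} is
\[
\cR=\{P\in\cF[\la,\la^{-1}]:\ dP\wedge\omega=0\}.
\]
It contains $\la^{\pm1}$ and $Q$. We write $\deg P\le n$ if all exponents of
$\la$ in $P$ lie in $[-n,n]$.

By \eqref{key}, the formula
\begin{equation}\label{XY}
dP=(YP)\,dQ+(XP)\,\theta
\end{equation}
defines derivations $X,Y$ on $\cR$ and on its field of fractions. They satisfy
\begin{equation}\label{XY2}
(XP)\,\omega=dQ\wedge dP,\qquad (YP)\,\omega=dP\wedge\theta .
\end{equation}
Both map $\cR$ into itself. Indeed, $XP$ and $YP$ are Laurent polynomials
because one component of $\omega$ in \eqref{omega} equals $\la$. They lie in
$\cR$ because the right-hand sides of \eqref{XY2} are closed.

\begin{lemma}\label{dep}
Any three elements of $\cR$ are algebraically dependent over $\C(\la)$.
\end{lemma}

\begin{proof}
Choose a point at which the coefficients of the three elements $P_1,P_2,P_3$
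are analytic. Take real-affine complex coordinates $\zeta_1,\zeta_2$ centred
there, with $d\zeta_i=\phi_i$ at the point. At that point
$\pm\la\omega=dZ_1\wedge dZ_2$, where $Z_1=\la\zeta_1-\bar\zeta_2$ and
$Z_2=\la\zeta_2+\bar\zeta_1$.

Let $\cR_n$ be the $\C$-vector space of those $P\in\cR$ with $\deg P\le n$ that
are analytic at the point. Let $T$ be the lowest nonzero homogeneous term of the
Taylor series of such a $P$, and let $m$ be its order. Then
$dT\wedge dZ_1\wedge dZ_2=0$, so
\[
T=\sum_{i=0}^m T_i(\la)\,Z_1^iZ_2^{m-i}.
\]
The coefficient of $\bar\zeta_2^{\,i}\bar\zeta_1^{\,m-i}$ in $T$ is $\pm T_i$,
and that of $\zeta_1^i\zeta_2^{m-i}$ is $\la^mT_i$. Both are Laurent polynomials
of degree at most $n$. Hence $m\le2n$, and filtering by $m$ gives
$\dim\cR_n\le(2n+1)^3$.

The $n^4$ monomials in $\la,P_1,P_2,P_3$ with all exponents less than $n$ lie in
$\cR_{O(n)}$. For large $n$ they are therefore linearly dependent.
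\end{proof}

Call $U\in\cF(\la)$ a \emph{rational primitive} if
\begin{equation}\label{U}
dU-U\,dQ=\theta
\end{equation}
and its poles other than $0,\infty$ are at constants $\la_j\in\C^*$. Let $n_j$
be their orders, and put $\Pi=\prod(\la-\la_j)^{n_j}$ and $N=\sum n_j$. Then
$V=\Pi U$ lies in $\cR$, and $XV=\Pi$.

\begin{lemma}\label{div}
If a rational primitive exists, then $\Pi$ divides $XP$ for every $P\in\cR$.
\end{lemma}

\begin{proof}
Fix $j$, and let a subscript $j$ denote evaluation at $\la=\la_j$. By \eqref{U},
$dV_j=V_j\,dQ_j$, so $V_j$ is a nonzero constant multiple of $e^{Q_j}$. Also
$dQ_j\ne0$, because $\omega_j\ne0$. Since the exponential function is
transcendental, $Q_j$ and $V_j$ are algebraically independent over $\C$.

Choose $P\in\cR$ for which the order of vanishing $m$ of $XP$ at $\la_j$ is
least. Lemma \ref{dep} gives a polynomial relation among $\la,Q,V,P$. Divide it
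by the largest possible power of $\la-\la_j$ and put $\la=\la_j$. The result is
a nontrivial relation $\Phi(Q_j,V_j,P_j)=0$ over $\C$. Take such a $\Phi$ of
least degree in its last variable. This degree is positive, so
$\Phi_P(Q_j,V_j,P_j)\neq0$.

Now $\Phi(Q,V,P)=(\la-\la_j)\tilde P$ with $\tilde P\in\cR$. Applying $X$ gives
\[
\Phi_V\,\Pi+\Phi_P\,XP=(\la-\la_j)\,X\tilde P .
\]
Thus $m\ge\min(n_j,m+1)$, which means $m\ge n_j$.
\end{proof}

Let $K$ be a Killing field on the ball. It is analytic because $g$ is. Its Lie
derivative $\mathcal L_K$ acts as an infinitesimal rotation on the
three-dimensional space of parallel self-dual forms. The quadratic $\la\omega$
parametrizes the null conic of the complexified space. So, by the usual
isomorphism $\mathfrak{so}(3,\C)\cong\mathfrak{sl}(2,\C)$, there is a polynomial
$r=r_2\la^2+r_1\la+r_0$ with constant coefficients such that
$\mathcal L_K(\la\omega)=(r'-r\pa_\la)(\la\omega)$. Let a dot denote the
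derivation $\mathcal L_K+r\pa_\la$. Then
\begin{equation}\label{dot}
\dot\omega=\kappa\omega,\qquad \kappa=r_2\la-r_0\la^{-1}.
\end{equation}
The dot commutes with $d$, and by \eqref{dot} it preserves $\cR$.

\begin{proof}[Proof of {\rm(c)} for $n\ge3$]
Write $w=\sum_{j=1}^N\mu_je_{\la_j}$, with $N=2n\ge6$ distinct points $\la_j$
and all $\mu_j\neq0$. Put
\[
U=\frac1w\sum_j\frac{\mu_j\la_j\,e_{\la_j}}{\la-\la_j}.
\]
Term by term, $(\pa_i-\la^i)(wU)=\eta_i$. So $U$ is a rational primitive with
$N$ simple poles. By Lemma \ref{div} and \eqref{XY}, at $\la=\la_j$ the
differential of every element of $\cR$ is a multiple of $dQ$.

Apply the dot to $dQ\wedge dV=\Pi\omega$:
\[
d\dot Q\wedge dV+dQ\wedge d\dot V=(r\Pi'+\kappa\Pi)\,\omega .
\]
The left side vanishes at every $\la_j$, so the quadratic $r$ has $N$ zeros.
Hence $r=0$ and $\mathcal L_K\omega=0$.

The form $\iota_K\omega=(KQ)\,\theta-\theta(K)\,dQ$ is therefore closed. On the
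ball it equals $dH$ for some $H\in\cR$, and $XH=KQ$. By Lemma \ref{div}, the
quartic $\la^2KQ$ has $N>4$ zeros, so it vanishes. Its two highest coefficients
are $Kt$ and $Kq$. Thus $K=0$.
\end{proof}

\section{Killing fields of arbitrary solutions}

We keep the notation of Section 4, let $w$ be arbitrary, and put $k=\C(\la)$.
The main step towards (d) is to show that $X\dot Q=0$. We use two simple facts.
\begin{enumerate}
\item[(F1)] By \eqref{XY2}, $X$ raises the highest exponent of $\la$ by at most
one, and lowers the lowest by at most one.
\item[(F2)] If $f\in\cF$ and $df\wedge\omega=0$, then $f$ is constant. This holds
because the $\la^0$ coefficient of $\omega$ is nondegenerate.
\end{enumerate}

\begin{lemma}\label{ker}
Let $P\in\cR$ satisfy $XP=0$ and $\deg P\le n$. Then $\deg YP\le n-2$, and
$P\in\C[\la^{\pm1},Q]$.
\end{lemma}

\begin{proof}
We have $dP=(YP)\,dQ$. Comparing extreme powers of $\la$ gives the bound, and in
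particular $YP=0$ if $n<2$. Applying $d$ gives $XYP=0$. By induction on $n$,
$YP\in\C[\la^{\pm1},Q]$. Now integrate with respect to $Q$.
\end{proof}

The next lemma uses the \emph{regularity theorem} of Griffiths, Deligne and Katz
(\cite[Th\'eor\`eme II.7.9]{De}, \cite[\S14]{Ka}): if $\Gamma$ is a smooth affine
curve over the rational function field $\C(Q)$, then the Gauss--Manin connection
on the algebraic de Rham cohomology $H^1_{\rm dR}(\Gamma/\C(Q))$ has a regular
singularity at $Q=\infty$. The connection is given by
$\nabla_{\pa/\pa Q}[\xi]=[\xi']$, where $d\xi=dQ\wedge\xi'$.

It follows that $\nabla_{\pa/\pa Q}[\xi]=[\xi]$ implies $[\xi]=0$. Otherwise
$[\xi]$ would span a subconnection with horizontal section $e^{-Q}[\xi]$, which
is irregular at infinity. The same conclusion holds with $k$ in place of $\C$:
embed $k$ in $\C$ as an abstract field and extend scalars.

\begin{lemma}\label{prim}
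If $XP\ne0$ for some $P\in\cR$, then a rational primitive exists.
\end{lemma}

\begin{proof}
Since $dQ\wedge dP\ne0$, the elements $Q,P$ are algebraically independent over
$k$. By Lemma \ref{dep}, the field $L=k(Q,P,XP,YP)$ is finite over $k(Q,P)$. So
$L$ is the function field of a curve over $k(Q)$. Its algebraic differential
forms over $k$ embed in our forms, again because $dQ\wedge dP\neq0$.

By \eqref{XY}, $\theta$ is such an algebraic form. Choose a smooth affine model
of the curve on which it is regular. Then \eqref{key} says that
$\nabla_{\pa/\pa Q}[\theta]=[\theta]$. Hence $[\theta]=0$, and we can write
\begin{equation}\label{rho}
dU-U\,dQ=\theta+\rho\,dQ,\qquad U,\rho\in L .
\end{equation}

We first show that $\rho\in k(Q)$. Applying $d-dQ\wedge{}$ to \eqref{rho} gives
$d\rho\wedge dQ=0$, so $\rho$ is algebraic over $k(Q)$. Its product with a
suitable nonzero element of $\C[\la,Q]$ is then integral over $\C[\la,Q]$. This
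product lies in $\cF[\la^{\pm1}]$, since that ring is integrally closed.
Lemma \ref{ker} applies to it, and so $\rho\in k(Q)$.

Adding $f\in k(Q)$ to $U$ adds $f_Q-f$ to $\rho$. In this way we remove the
multiple poles of $\rho$ as a function of $Q$, and then its polynomial part.
Suppose that $\rho$ is still nonzero. Then $\rho=\rho_1(Q)/\rho_2(Q)$, where
$\rho_1,\rho_2\in k[Q]$ are coprime and $\rho_2$ is squarefree of positive
degree.

Regard $\rho_2(Q)$ as an element of $\cF(\la)$. Its poles are at constants. It
must have a nonconstant zero $\la=\zeta$ in the algebraic closure of $\cF$, to
which $d$ extends uniquely. For otherwise it would be an element of $\cF$ times
an element of $k$. By (F2) it would then lie in $k$, although $Q$ is
transcendental over $k$.

Nonzero elements of $k$ have neither zeros nor poles at $\zeta$. By coprimality,
$\rho_1(Q)$ and $\rho_2'(Q)$ do not vanish at $\zeta$. Nor does $dQ$, by
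\eqref{key} and \eqref{omega}. So $d(\rho_2(Q))\ne0$ at $\zeta$, and the zero is
simple. The right side of \eqref{rho} therefore has a simple pole at $\zeta$.

On the other hand, if $U$ has a pole of order $m\ge1$ at a nonconstant $\zeta$,
then $dU-U\,dQ$ has a pole of order exactly $m+1$ there, because $d\zeta\neq0$.
So the left side of \eqref{rho} cannot have a simple pole at $\zeta$. Thus
$\rho=0$. The same observation now shows that $U$ has no nonconstant pole.
\end{proof}

Let $K$ be a Killing field, and put $P=\dot Q-2\kappa Q\in\cR$. The terms in
$\la^{\pm3}$ cancel, so $\deg P\le2$.

\begin{lemma}\label{XP}
$XP=X\dot Q=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $U$ be a rational primitive given by Lemma \ref{prim}. The
$dq$ component of \eqref{U} is $(\pa_q-\la)(wU)=-Dw$. Hence the expansion of
$wU$ at $\la=\infty$ is $\sum_{n\ge1}\la^{-n}D^nw$. Since $\Pi wU$ is a Laurent
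polynomial, $\Pi(D)w=0$. Lemma \ref{deg} gives $N\ge4$.

By Lemma \ref{div}, $\Pi^{-1}X$ maps $\cR$ to itself. By (F1), it reduces the
difference between the highest and lowest exponents by at least $N-2$. So every
element of $\cR$ is killed by a power of $X$. Since $XU=1$, induction and
Lemma \ref{ker} give $\cR\subset k[Q,U]$.

In particular, $\dot Q=F(Q,U)$ and $\dot U=G(Q,U)$ for polynomials $F,G$ over
$k$. Since $\omega=dQ\wedge dU$, equation \eqref{dot} reads $F_Q+G_U=\kappa$.
Let $\gamma(\la)\,Q^lU^m$ be the leading term of $F$, ordering first by the power
of $U$ and then by that of $Q$. Our assumption says that $m\ge1$. The relation
$F_Q+G_U=\kappa$ shows that $G$ has degree at most $m+1$ in $U$ and has no term
in $Q^lU^{m+1}$.

Expand in Laurent series at a pole $\la_j$ of $U$. Since
$d(e^{-Q}U)=e^{-Q}\theta$ is regular there, the polar part $h(\la)$ of $e^{-Q}U$
has constant coefficients. Its order is $n_j$. The function $u=U-he^Q$ is regular
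at $\la_j$, and hence so is
\[
\dot u=G(Q,he^Q+u)-\bigl(rh'+hF(Q,he^Q+u)\bigr)e^Q .
\]
The right side is a polynomial in $Q,e^Q,u$ with coefficients in $k$. At
$\la=\la_j$ these three functions are algebraically independent over $\C$,
because $dQ\wedge du=\omega\ne0$. So each coefficient is regular at $\la_j$.
The coefficient of $Q^l(e^Q)^{m+1}$ is $-\gamma h^{m+1}$. Thus $\gamma$ has at
least $N(m+1)\ge4m+4$ zeros in $\C^*$, counted with multiplicity.

However, $l!\,m!\,\gamma=Y^lX^mP$. By (F1) and Lemma \ref{ker}, this is a nonzero
Laurent polynomial of degree at most $m+2$. It has at most $2m+4$ zeros in
$\C^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(d)}]
The fields listed in (d) are Killing by Section 2. Conversely, let $K$ be a
Killing field. By analyticity it suffices to identify $K$ on a ball. By
Lemmas \ref{XP} and \ref{ker} and (F2), $YP$ is a constant $\delta\in\C$. Hence
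$d\dot Q=\alpha\,dQ$, where $\alpha=2\kappa+\delta$.

Put $\xi=\dot\theta+(\kappa+\delta)\theta$. Applying the dot to \eqref{key} gives
\[
dQ\wedge\xi=0,\qquad d\xi=\alpha\omega .
\]
So $\xi=S\,dQ$, and $S$ is a Laurent polynomial because
$S\omega=\xi\wedge\theta$. By \eqref{theta}, the exponents of $\xi$ lie in
$[-3,2]$, and its $\la^{-3}$ coefficient is $-3r_0\,d\bar t$. Therefore
$S=S_0-3r_0\la^{-1}$ with $S_0\in\cF$, and $\alpha\omega=dS_0\wedge dQ$. If
$\alpha\ne0$, then $dS_0\wedge\omega=0$. By (F2) this gives $dS_0=0$, a
contradiction.

Thus $\alpha=0$. This means that $r=r_1\la$ and that $KQ+r_1\la\pa_\la Q$ has
constant coefficients. In other words,
\[
Kt+2r_1t,\qquad Kq+r_1q,\qquad Kx,\qquad K\bar q-r_1\bar q
\]
are constants. Since $K$ is real, $r_1=-i\epsilon$ with $\epsilon\in\R$. So $K$
has the form \eqref{K}, and $Kw/w=-Kx$ is constant.
\end{proof}

The rotations in \eqref{K} do occur. The solution
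$\int_0^{2\pi}e_{\exp(i\varphi)}\,d\varphi$ is invariant under
$(q,t)\mapsto(e^{i\psi}q,e^{2i\psi}t)$. Some hypothesis is therefore needed to
exclude Killing fields when there are infinitely many modes. The following one
covers, for example, all series with summable amplitudes whose exponents have
countable compact closure in $\C^*$, and all integrals over an arc.

\begin{corollary}
Let $w=\int e_\la\,d\mu(\la)$ be real, where $\mu$ is a finite complex measure.
Suppose that its support $\Sigma\subset\C^*$ is compact, has empty interior and
connected complement in $\C$, and has more than four points. Then $M$ is dense,
and $g$ has no nonzero local Killing field.
\end{corollary}

\begin{proof}
By Mergelyan's theorem, a measure on $\Sigma$ that annihilates all polynomials
is zero. So if $f(D)w=0$ for a polynomial $f$, then differentiating at the origin
gives $f\mu=0$. By Lemma \ref{deg}, $M$ is dense.

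Let $K,\chi$ be as in (d), and put $\Lambda=i\epsilon\la\pa_\la+\beta$, as in
\eqref{beta}. The identity $Kw=\chi w$ holds everywhere by analyticity.
Differentiating it with respect to $q$ at the origin gives
$\int\Lambda f\,d\mu=0$ for all polynomials $f(\la)$. By Runge's theorem the same
holds for all $f$ holomorphic near $\Sigma$.

The set $\Sigma$ has a simply connected neighbourhood in $\C^*$. If
$\epsilon\ne0$, every polynomial has the form $\Lambda f$ on this neighbourhood,
which forces $\mu=0$. So $\epsilon=0$ and $\beta\mu=0$. Then $\beta$ has more
than four zeros, and hence $K=0$.
\end{proof}

\end{document}
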